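\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\usepackage{algorithm}
\usepackage{algpseudocode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{A Greedy Algorithm for Min-Sum Clustering (with Outliers)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the bicriteria approximation theorem of
Banerjee, Ostrovsky, and Rabani for min-sum $k$-clustering. Given $n$ points, a
target $n'\le n$, and $\eps>0$, a greedy algorithm places at least $(1-\eps)n'$
points in $k$ clusters, and pays $O(1/\eps^2)$ times the cost of the best
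$k$-clustering of $n'$ points. The original factor is $O(1/\eps^3)$. One argument
covers both metric distances and squared Euclidean distances, for any number of
clusters and any dimension. It consists of Markov's inequality and an induction on
$k$, and it uses no linear programming. The number of steps of the algorithm
depends neither on $\eps$ nor on the aspect ratio of the input.
\end{abstract}

\section{Introduction}

In min-sum $k$-clustering, $n$ data points are to be divided into $k$ clusters, and
we pay the distance between every two points that share a cluster. In the version
with outliers, only a prescribed number $n'\le n$ of the points must be clustered.
The distance is either squared Euclidean distance in $\RR^d$ (the $\ell_2^2$ case)
or an arbitrary metric (the metric case), and both $k$ and $d$ are unrestricted.
Banerjee, Ostrovsky, and Rabani~\cite[Theorems~8 and~9]{BOR21} proved that in both
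cases one can cluster between $(1-\eps)n'$ and $n'$ points at $O(1/\eps^3)$ times
the optimal cost for $n'$ points. Their algorithm runs in time
$\poly(n,\log(1/\eps),\log\Delta)$, where $\Delta$ is the aspect ratio of the input.
We prove this theorem from first principles, with the better factor $288/\eps^2$ and
with a number of arithmetic operations that is polynomial in $n$ alone.

The theorem stands out against what is known when no additional points may be
dropped. Both cases are APX-hard~\cite{GI03,KLRSZ25}. For fixed $k$ both have
approximation schemes~\cite{FKKR03}, and faster schemes were found
recently~\cite{KLRSZ25,KLRSZ26}. For general $k$, the best known factor in the
metric case is $O(\log n)$, due to Behsaz et al.~\cite{BFSS15}, who improved on
Bartal, Charikar, and Raz~\cite{BCR01}. The latter paper also attains a constant
factor with $O(k)$ clusters. For the $\ell_2^2$ case with general $k$, no
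non-trivial factor seems to be known. See~\cite{DK26,KLRSZ26} for recent accounts
of the area.

The proof in~\cite{BOR21} is the only one that we are aware of. It runs a
three-phase primal-dual procedure on a lagrangian relaxation with exponentially many
variables, searches for a multiplier, and chooses between two resulting solutions.
Small $k$ is handled separately by an approximation scheme. The main difficulty
there is the interaction between clusters of very different sizes, which is resolved
by regrouping the points at each size scale.

Our starting point is that the permission to drop $\eps n'$ points turns the sum
objective into a bottleneck objective. Call a set {\em light} if its cardinality
times its radius is below a threshold. Light sets are cheap, and by Markov's
inequality the optimal clusters become light after a few points are dropped. So it
is enough to cover many points with $k$ sets that are light for a somewhat higher
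threshold. We do this greedily: find the largest light set, raise the threshold by a
factor of $O(1/\eps)$ while keeping the center, and remove the enlarged set. If an
optimal cluster meets the set that we found, then either the enlarged set contains
it, or it is smaller than the enlarged set by a factor of order $\eps$, and we can
give it up. This one observation takes care of all size scales.

The greedy rule and the two cases of its analysis are adapted from the algorithm of
Charikar, Khuller, Mount, and Narasimhan~\cite{CKMN01} for $k$-center with outliers.
In their setting all balls have the same radius, and an optimal cluster that is met
is always contained in the enlarged ball. Charging a point its distance to a center
times the size of its cluster is the standard passage to balanced
$k$-median~\cite{GH98,BCR01}. Markov's inequality for these charges, and growing a
cluster until its size times a distance scale reaches a threshold, were used for
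approximation-stable instances in~\cite{BBG09,VBRTX11}. Light sets are also a
special case of the bounded-load stars studied in~\cite{GG19} and the references
therein. Our contribution is to show that the rule of~\cite{CKMN01}, applied to
light sets, gives the theorem on every instance. We do not invoke any result of
these papers.

Section~\ref{sec: def} defines light sets and relates them to the min-sum objective.
Section~\ref{sec: alg} gives the algorithm and states the main result,
Theorem~\ref{thm: main}. Section~\ref{sec: proof} contains the analysis. We have not
tried to optimize the constants.

\section{Definitions and Preliminary Claims}\label{sec: def}

Let $X$ be a set of $n$ points. Either $X\subset\RR^d$ and
$\dist(x,y)=\|x-y\|_2^2$, or $\dist$ is a metric on $X$. In both cases
$\sqrt{\dist}$ is a metric. Therefore, for any $x_0,\dots,x_h\in X$,
\begin{equation}\label{eq: path}
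\dist(x_0,x_h)\le h^2\cdot\max_{1\le i\le h}\dist(x_{i-1},x_i).
\end{equation}
We make no further distinction between the two cases. For $Y\subseteq X$, put
$$
\cost(Y)=\frac12\cdot\sum_{x,y\in Y}\dist(x,y).
$$
Let $\opt=\opt(X,n',k)$ be the minimum of $\sum_{j=1}^k\cost(C_j)$ over disjoint
sets $C_1,\dots,C_k\subseteq X$ that contain at least $n'$ points in total. Deleting
a point never raises the cost, so the minimum is attained with exactly $n'$ points.
We assume that $1\le k\le n'$, since for larger $k$ singletons are optimal. Clusters
are allowed to be empty.\footnote{If exactly $k$ non-empty clusters are desired,
split singletons off the output clusters, which does not raise the cost. If the
output has fewer than $k$ points, replace it by any $k$ singletons.}

For $t\ge 0$ and $c\in X$, a set $Y\subseteq X$ is {\em $t$-light around $c$} if
$$
|Y|\cdot\dist(c,y)\le t\qquad\hbox{for all }y\in Y.
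$$
It is {\em $t$-light} if this holds for some center $c\in X$, not necessarily in
$Y$. Every subset of a $t$-light set is $t$-light.

\begin{lemma}\label{lm: cheap}
If $Y$ is $t$-light, then $\cost(Y)\le 2t\cdot|Y|$.
\end{lemma}

\begin{proof}
We may assume that $Y\ne\emptyset$. Apply~\eqref{eq: path} to the two-step path
through the center. It shows that each of the $|Y|^2$ distances in the definition of
$\cost(Y)$ is at most $4t/|Y|$.
\end{proof}

Conversely, most of an optimal solution is light. The threshold can be taken from
the set
$$
T=\{s\cdot\dist(x,y):\ s\in\{1,\dots,n\},\ x,y\in X\}.
$$

\begin{lemma}\label{lm: markov}
For every $\delta\in(0,1)$ there is $t^*\in T$ with $t^*\le 2\opt/(\delta n')$, such
that some $k$ sets that are $t^*$-light cover at least $(1-\delta)n'$ points.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_k$ be an optimal clustering of exactly $n'$ points. By averaging,
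each non-empty $C_j$ contains a point $c_j$ with
$|C_j|\cdot\sum_{x\in C_j}\dist(c_j,x)\le 2\cost(C_j)$. Charge each $x\in C_j$ the
amount $|C_j|\cdot\dist(c_j,x)\in T$. The $n'$ charges add up to at most $2\opt$.
Let $t^*$ be the $\lceil\delta n'\rceil$-th largest charge. Then
$\delta n'\cdot t^*\le 2\opt$, and fewer than $\delta n'$ points are charged more
than $t^*$. What remains of $C_j$ after deleting those points is $t^*$-light around
$c_j$.
\end{proof}

Large light sets are easy to find. Given $U\subseteq X$ and $c\in X$, list $U$ as
$x_1,x_2,\dots$ by non-decreasing distance from $c$, breaking ties by a fixed order
on $X$. Define
$$
B_U(c,t)=\{x_i:\ i\cdot\dist(c,x_i)\le t\}.
$$
Since $i\cdot\dist(c,x_i)$ is non-decreasing in $i$, this is a prefix of the list.
It can only grow as $t$ grows.

\begin{lemma}\label{lm: ball}
The set $B=B_U(c,t)$ has the following properties.
\begin{enumerate}
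\item Every $y\in U\setminus B$ satisfies $(|B|+1)\cdot\dist(c,y)>t$.
\item $B$ is $t$-light around $c$, and it is a largest such subset of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=|B|$. If $y\in U\setminus B$, then
$(s+1)\cdot\dist(c,y)\ge(s+1)\cdot\dist(c,x_{s+1})>t$. Any subset of $U$ with more
than $s$ points contains such a $y$, so it is not $t$-light around $c$. If $y\in B$,
then $s\cdot\dist(c,y)\le s\cdot\dist(c,x_s)\le t$.
\end{proof}

\section{The Algorithm}\label{sec: alg}

The algorithm consists of two procedures (see Algorithm~\ref{fig: alg}). Procedure
\textsc{Greedy}$(U,k,t,\delta)$ performs $k$ rounds. In each round it picks a center
$c\in X$ that maximizes $|B_U(c,t)|$, outputs the cluster $E=B_U(c,18t/\delta)$, and
removes $E$ from $U$. Note that $c$ ranges over all of $X$, including points that
were already removed.

Procedure \textsc{MinSumClustering}$(X,k,n',\eps)$ sets $\delta=\eps/2$ and runs
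\textsc{Greedy}$(X,k,t,\delta)$ for the values $t\in T$ in increasing order. It stops
at the first run that clusters at least $(1-\eps)n'$ points. If that run clusters
more than $n'$ points, it deletes arbitrary points until $n'$ remain.

\begin{theorem}\label{thm: main}
In both the $\ell_2^2$ case and the metric case, and for every $\eps\in(0,1)$,
procedure \textsc{MinSumClustering}$(X,k,n',\eps)$ returns $k$ disjoint clusters
whose union $X'$ satisfies $(1-\eps)n'\le|X'|\le n'$, and whose total cost is at most
$\frac{288}{\eps^2}\cdot\opt(X,n',k)$. Given the pairwise distances, it uses
$O(kn^5)$ arithmetic operations and comparisons.
\end{theorem}

\begin{proof}
The bounds on $|X'|$ and on the cost are Corollary~\ref{cor: main} below. For the
running time, sort $T$, and sort $X$ once by distance from each center. Then each set
$B_U(c,\cdot)$ is found in one scan, so a run of \textsc{Greedy} takes $O(kn^2)$
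operations. There are at most $|T|\le n^3$ runs.
\end{proof}

Each distance is multiplied only by an integer that is at most $n$ and possibly by
$36/\eps$, so on rational inputs the bit complexity is polynomial as well.

\section{Proofs}\label{sec: proof}

The analysis rests on the following property of the greedy procedure.

\begin{theorem}\label{thm: greedy}
Let $t\ge0$ and $\delta\in(0,1)$. Let $O_1,\dots,O_k\subseteq U$ be $t$-light sets,
and let $O$ be their union. Then \textsc{Greedy}$(U,k,t,\delta)$ clusters at least
$|O|/(1+\delta)$ points.
\end{theorem}

\begin{corollary}\label{cor: main}
Procedure \textsc{MinSumClustering} returns $k$ disjoint clusters that contain between
$(1-\eps)n'$ and $n'$ points and cost at most $\frac{288}{\eps^2}\cdot\opt$ in total.
\end{corollary}

\begin{proof}
Take $t^*$ from Lemma~\ref{lm: markov}. By Theorem~\ref{thm: greedy}, a run with any
threshold $t\ge t^*$ clusters at least
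$\frac{1-\delta}{1+\delta}\cdot n'\ge(1-2\delta)n'=(1-\eps)n'$ points. Hence the
procedure stops at some $t\le t^*$, and it returns the stated number of points. The
clusters are disjoint by construction. They are $(18t/\delta)$-light by
Lemma~\ref{lm: ball}, and they stay so when points are deleted. By
Lemma~\ref{lm: cheap}, their total cost is at most
\[
2\cdot\frac{18t^*}{\delta}\cdot n'\le\frac{72}{\delta^2}\cdot\opt
=\frac{288}{\eps^2}\cdot\opt.\qedhere
\]
\end{proof}

Since every $t\ge t^*$ succeeds, binary search in $T$ also finds a successful
$t\le t^*$. This reduces the number of operations to $O(n^3\log n)$.

It remains to prove Theorem~\ref{thm: greedy}. We show that the first cluster pays
for the points that it takes from $O$, and also for giving up one of the sets $O_j$.

\begin{lemma}\label{lm: round}
In the setting of Theorem~\ref{thm: greedy}, suppose that $k\ge1$, and let $E$ be the
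first cluster. Then there is an index $j$ such that
$$
|O\cap E|+|O_j\setminus E|\le(1+\delta)\cdot|E|.
$$
\end{lemma}

\begin{proof}
Let $c$ be the first center and let $G=B_U(c,t)$, so that $G\subseteq E$. By the
choice of $c$ and Lemma~\ref{lm: ball}(2), we have $|O_j|\le|G|$ for every $j$.

If $G\cap O=\emptyset$, then $|O\cap E|\le|E|-|G|$, so any $j$ will do.

Otherwise, choose $j$ and $z\in G\cap O_j$. It suffices to show that
$|O_j\setminus E|\le\delta|E|$, so we may assume that there is a point
$y\in O_j\setminus E$. Let $O_j$ be $t$-light around $c_j$, and consider the path
$c,z,c_j,y$. Its first step has length at most $t/|G|\le t/|O_j|$, and each of the
other two has length at most $t/|O_j|$. By~\eqref{eq: path},
$\dist(c,y)\le 9t/|O_j|$. Now apply Lemma~\ref{lm: ball}(1) to $E$, which is
non-empty as it contains $z$:
$$
\frac{18t}{\delta}<(|E|+1)\cdot\dist(c,y)\le 2|E|\cdot\frac{9t}{|O_j|}.
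$$
The strict inequality rules out $t=0$, and dividing by $18t$ gives
$|O_j|<\delta|E|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: greedy}]
We use induction on $k$. For $k=0$ there is nothing to prove. For $k\ge1$, take $E$
and $j$ from Lemma~\ref{lm: round}. The $k-1$ sets $O_i\setminus E$, $i\ne j$, are
$t$-light subsets of $U\setminus E$. They cover every point of $O$ outside
$E\cup O_j$, and there are at least $|O|-(1+\delta)|E|$ such points. The remaining
rounds are a run of \textsc{Greedy}$(U\setminus E,k-1,t,\delta)$. By the induction
hypothesis, the total number of clustered points is at least
\[
|E|+\frac{|O|-(1+\delta)|E|}{1+\delta}=\frac{|O|}{1+\delta}.\qedhere
\]
\end{proof}

\begin{algorithm}[H]
\begin{algorithmic}[1]
\Procedure{Greedy}{$U,k,t,\delta$}
\For{$i=1,\dots,k$}
\State $c\gets$ a point of $X$ that maximizes $|B_U(c,t)|$
\State $E_i\gets B_U(c,18t/\delta)$
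\State $U\gets U\setminus E_i$
\EndFor
\State \Return $E_1,\dots,E_k$
\EndProcedure
\Statex
\Procedure{MinSumClustering}{$X,k,n',\eps$}
\For{$t\in T$, in increasing order}
\State $E_1,\dots,E_k\gets\textsc{Greedy}(X,k,t,\eps/2)$
\If{$\sum_i|E_i|\ge(1-\eps)n'$}
\State while $\sum_i|E_i|>n'$, delete a point from some $E_i$
\State \Return $E_1,\dots,E_k$
\EndIf
\EndFor
\EndProcedure
\end{algorithmic}
\caption{Greedy min-sum clustering}\label{fig: alg}
\end{algorithm}

\end{document}
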